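# Quantum Annular $\mathfrak{gl}_N$ Homology via Traces of Foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Putyra and Wehrli deformed annular Khovanov homology to a theory with an action of $U_q(\mathfrak{sl}_2)$, in which a link cobordism induces a map up to a sign and a power of $q$. We construct such a theory for $\mathfrak{gl}_N$ over $\mathbb Z[q^{\pm1}]$, for every $N\ge2$ and all colorings by exterior powers. It carries an action of the integral form of $U_q(\mathfrak{gl}_N)$. Its cobordism maps have no sign ambiguity, and the power of $q$ is fixed by a real lift of an angle that we call the moment of the cobordism. We prove that the lift can be dispensed with if and only if $q^{2a(N-a)}=1$ for every color $a$ in use.

## 1 Introduction

### Background and Overview

An annular link is a tangle whose two ends have been glued, so it is natural to obtain its invariants as traces. Asaeda, Przytycki and Sikora [APS] defined a version of Khovanov homology for such links, and Grigsby, Licata and Wehrli [GLW] found an action of $\mathfrak{sl}_2$ on it. Beliakova, Putyra and Wehrli then deformed the horizontal trace of a graded bicategory by a parameter $q$. Their main result [BPW, Theorem B] is a triply graded invariant with an action of $U_q(\mathfrak{sl}_2)$, on which link cobordisms act up to a factor $\pm q^k$.

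That theorem has two limitations, the rank and the factor. In higher rank, the undeformed theory was constructed by Queffelec and Rose [QR2] with an action of $\mathfrak{sl}_N$, and by Akhmechet [Ak] in an equivariant and functorial form. Quantum traces of Soergel bimodules are used for braid closures in [BPRW].

As for the factor, the sign was removed for $N=2$ by Beliakova, Hogancamp, Putyra and Wehrli [BHPW, Corollary F]. The power of $q$ still records the position of a cobordism relative to the cut in the annulus. Theorem C below shows that, for $q^2\ne1$, some such record is unavoidable.

In this paper we construct the quantum theory in every rank and determine the power of $q$ exactly.

### Traces of Foams

Let $R=\mathbb Z[q^{\pm1}]$. Write $\mathbf{Foam}$ for the bicategory of integral $\mathfrak{gl}_N$ foams and $\mathcal{F}oam_q(\mathbb A)$ for the additive closure of its quantum horizontal trace. A sequence $\mathbf a$ of colored oriented points gives a collection $\widehat 1_{\mathbf a}$ of concentric circles. A web $W\colon\mathbf a\to\mathbf b$ gives the rotated foam $[W]=\mathbb S^1\times W$.

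On the algebraic side, $\mathbf a$ gives a tensor product $V_{\mathbf a}$ of quantum exterior powers and their duals, and $W$ gives an intertwiner $\mathrm{RT}(W)$. Let $g\mathcal Rep$ be the category of graded weight modules over Lusztig's integral form of $U_q(\mathfrak{gl}_N)$ that are finitely generated and projective over $R$.

**Theorem A.** *Up to isomorphism, there is a unique degree-preserving $R$-linear functor*
$$\mathcal F\colon\mathcal Foam_q(\mathbb A)\to g\mathcal Rep$$
*with $\mathcal F(\widehat1_{\mathbf a})=V_{\mathbf a}$ in degree zero and $\mathcal F([W])=\mathrm{RT}(W)$. It annihilates precisely the $R$-torsion morphisms. After extending scalars to $\mathbb Q(q)$ and splitting idempotents, it becomes an equivalence with the category of graded finite-dimensional modules of type 1.*

### Link Homology and Its Cobordism Maps

Links and cobordisms are oriented, and their components have colors in $\{1,\dots,N\}$. Put $e_a=a(N-a)$, and let $\varphi\in\mathbb R/\mathbb Z$ be the angular coordinate of the annulus.

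Let $S$ be a cobordism in general position and $S_a$ its part of color $a$. A critical point $p\in S_a$ of the time function has *weight* $e(p)=(-1)^{\operatorname{ind}p}e_a$. The *moment* of $S$ is
$$\operatorname{mom}(S)=\sum_p e(p)\,\varphi(p)\in\mathbb R/\mathbb Z .$$
It varies continuously in a generic isotopy, because critical points appear and disappear in pairs of opposite weight.

A *lifted cobordism* is a pair $(S,m)$, where $m\in\mathbb R$ reduces to $\operatorname{mom}(S)$. In an isotopy of lifted cobordisms, $m$ is required to vary continuously. The trace of an isotopy of links has no critical points, so it has the canonical lift $m=0$.

**Theorem B.** *Let $N\ge2$. To each colored annular link $L$ one can assign a bounded complex $C_N(L)$ over $g\mathcal Rep$, and to each lifted cobordism a $U_q(\mathfrak{gl}_N)$-linear chain map $C_N(S,m)$ of degree $-\sum_ae_a\chi(S_a)$, with the following properties.*

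1. *The homotopy class of $C_N(S,m)$ depends only on the isotopy class of $(S,m)$.*
2. *The product cobordism with $m=0$ induces the identity, and*
$$C_N(S',m')\circ C_N(S,m)\simeq C_N(S'\circ S,\,m+m'),\qquad C_N(S,m+1)=q\,C_N(S,m).$$
3. *If $L$ is the closure of a tangle $T\colon\mathbf a\to\mathbf a$, then for each $\mathfrak{gl}_N$ weight $\lambda$*
$$\sum_{i,j}(-1)^iq^j\operatorname{rk}_RC_N^{i,j}(L)_\lambda=\operatorname{tr}\big(\mathrm{RT}(T)\mid (V_{\mathbf a})_\lambda\big).$$

*In particular, for any commutative $R$-algebra $\Bbbk$, the homology of $C_N(L)\otimes_R\Bbbk$ is an invariant of $L$, graded by $(i,j,\lambda)$, with an action of $U_q(\mathfrak{gl}_N)$.*

For $N=2$ this is the homology of [BPW]; see Remark 4.3. One would prefer a functor on cobordisms without lifts. The next result says exactly when there is one.

**Theorem C.** *Fix a commutative $R$-algebra $\Bbbk$ and a set of colors. The maps induced over $\Bbbk$ by cobordisms with these colors can be rescaled by units to a functor on ordinary isotopy classes of cobordisms if and only if $q^{2a(N-a)}=1$ in $\Bbbk$ for each of the colors $a$.*

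### Applications and Limitations

Concordances have canonical lifts, so they act functorially for every $q$ (Proposition 5.1). The rank of the homology of $(2,n)$ torus links depends on $q$ for every $N$ (Section 4.3). The formula for closed surfaces [BPW, Theorem D] also extends.

**Theorem D.** *For a colored tangle $T$, the cobordism $\mathbb S^1\times T$ with a suitable lift induces $\mathrm{RT}(T)$. If $\Sigma\colon L\to L$ is a cobordism of colored links in $\mathbb R^3$, then its closure $\widehat\Sigma\subset\mathbb S^1\times\mathbb R^3$ with a suitable lift evaluates to the graded Lefschetz number of $\Sigma$ on the rational $\mathfrak{gl}_N$ homology of $L$.*

We do not treat other Lie types or colors other than exterior powers. Nor do we extend the description by Hochschild homology [BPW, Theorem C] to $N>2$.

### Strategy for the Proof of Theorem B

In [BPW] the annular TQFT comes from the Hochschild homology of Chen–Khovanov algebras. We work with foams directly. Following the evaluation algorithm of [QR2], we show that each annular web is a retract of a sum of collections of circles. To allow arbitrary orientations, we use ladders with uprights in both directions, as in [QS].

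Next we prove that morphisms between circles have nonnegative degree, and that rotated webs span the part of degree zero. The model for this step is the description of cocenters of cyclotomic quiver Hecke algebras in [SVV, BHLW, HS]. Our argument needs only duality, graded ranks and direct sum decompositions of webs, so it works over $R$.

Finally, we let the cut in the annulus move. Moving it past a critical point $p$ changes the map of a movie by $q^{\pm e(p)}$, and the moment compensates for this. We may then keep the cut away from any movie move and apply the functoriality theorem for tangles of [ETW].

### Outline

Section 2 recalls quantum traces. Section 3 states the facts about foams that we use and develops the calculus of ladders. Theorems A and B are proved in Section 4, and Theorems C and D in Section 5.

### Basic conventions and notation

The annulus is $\mathbb A=\mathbb R/\mathbb Z\times\mathbb R$, and links lie in $\mathbb A\times\mathbb R$. Links, cobordisms and isotopies are in general position, so that cobordisms are given by movies [CS]. Webs are read from bottom to top, which in $\mathbb A$ is the direction of increasing $\varphi$.

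A dot has degree $2$, which is opposite to the convention of [BPW]. The canonical isomorphism $X\to X\{j\}$ has degree $j$. For $f=\sum c_jq^j\in\mathbb N[q^{\pm1}]$, such as a quantum integer $[k]$, we write $fX=\bigoplus_j X\{j\}^{\oplus c_j}$. Horizontal composition is written as juxtaposition and vertical composition as $\circ$.

## 2 Quantum traces of bicategories

This section follows [BPW, §3]. Let $\mathbf C$ be a locally additive bicategory with left and right duals, graded groups of 2-morphisms, and degree shifts.

### 2.1 The horizontal trace

The category $\mathrm{hTr}_q(\mathbf C)$ has an object $\widehat X$ for each 1-endomorphism $X$. The $R$-module of morphisms $\widehat X\to\widehat Y$ is generated by symbols $[P,\alpha]$ of degree $|\alpha|$, where $\alpha\colon PX\to YP$. They are additive in $\alpha$ and satisfy
$$[P',(1_Y\tau)\circ\alpha]=q^{|\tau|}\,[P,\alpha\circ(\tau1_X)]\tag{2.1}$$
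for homogeneous $\tau\colon P\to P'$ and $\alpha\colon P'X\to YP$. Composition is given by
$$[Q,\beta]\circ[P,\alpha]=[QP,(\beta1_P)\circ(1_Q\alpha)].$$
Closure is an additive functor, with $\widehat\alpha=[1,\alpha]$.

For $X\colon x\to y$ and $Y\colon y\to x$, put $\theta_X=[X,\mathrm{id}]\colon\widehat{YX}\to\widehat{XY}$. This morphism is invertible because $X$ has duals [BPW, §§3.1, 3.7]. For $\tau\colon X\to X'$ and $\sigma\colon Y\to Y'$, the definitions give
$$\theta_{X_2X_1}=\theta_{X_2}\circ\theta_{X_1},\qquad \theta_{X'}\circ\widehat{\sigma\tau}=q^{|\tau|}\,\widehat{\tau\sigma}\circ\theta_X .\tag{2.2}$$

If $X$ and $Y$ are bounded complexes with differentials of degree zero, let $\Theta_X$ act on $\widehat{Y^jX^i}$ by $(-1)^{ij}\theta_{X^i}$. This is an isomorphism of complexes, and it satisfies (2.2) for chain maps $\tau,\sigma$ [BPW, §3.6].

### 2.2 The vertical trace

Write $\mathrm{Tr}(x,y)=\mathrm{Hom}(\widehat1_x,\widehat1_y)$. This module depends only on the graded category $\mathbf C(x,y)$, and it is generated by the classes $[P,f]$ with $f\in\mathrm{End}(P)$. Put $[P]=[P,\mathrm{id}]$. Then
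$$[Q,g]\circ[P,f]=[QP,gf],\qquad [P\oplus Q]=[P]+[Q],\qquad[P\{1\}]=q[P].$$
Taking $\tau=f$ and $\alpha=\mathrm{id}$ in (2.1) gives
$$(1-q^{|f|})\,[P,f]=0 .\tag{2.3}$$

For a family $\mathcal Y$ of objects, write $X\prec\mathcal Y$ if $X$ is a retract of a finite sum of shifts of members of $\mathcal Y$. This relation is transitive, and it is preserved by horizontal composition and by closure. The following is immediate from (2.1).

**Lemma 2.1.** *If $f\in\mathrm{End}(P)$ factors through some $X\prec\mathcal Y$, then $[P,f]$ is an $R$-linear combination of classes $[Y,g]$ with $Y\in\mathcal Y$.* ∎

## 3 Khovanov–Rozansky homology

We first state the known results on webs, foams and tangles on which the construction rests. Then we derive the relations among ladders that are needed later.

### 3.1 Webs and foams

A *web* is an oriented trivalent graph in a strip whose edges have labels in $\{0,\dots,N\}$, with flow conserved at each vertex. Edges labeled $0$ are erased. We write $\overline W$ for the reflection of $W$ in a horizontal line, with orientations reversed.

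The pivotal functor $\mathrm{RT}$ assigns $V_a=\Lambda^a_q(R^N)$ to an upward point labeled $a$, and $V_a^*$ to a downward one. It evaluates a closed web to its MOY polynomial [MOY]. Over $\mathbb Q(q)$, the maps $\mathrm{RT}(W)$ span all intertwiners $V_{\mathbf a}\to V_{\mathbf b}$. For upward points this is quantum skew Howe duality [CKM]. The general case follows by bending and braiding strands, since a crossing is a linear combination of webs.

The 1-morphisms of $\mathbf{Foam}$ are sums of shifts of webs. Its 2-morphisms are the integral Robert–Wagner foams, with the equivariant parameters set to zero. Bending foams makes $\overline W$ a left and right dual of $W$, up to shifts.

**Theorem 3.1** ([RW, Theorem 3.30 and its proof]; see [ETW, §2] for webs with boundary).

1. *For webs $P,W\colon\mathbf a\to\mathbf b$, the group $\mathrm{Hom}(P,W)$ is free of graded rank*
$$q^d\operatorname{qtr}\big(\mathrm{RT}(\overline P)\,\mathrm{RT}(W)\big),$$
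*where $\operatorname{qtr}$ is the quantum trace and $d$ is half the sum of the numbers $e_a$ over the endpoints of $W$.*
2. *The MOY relations and their mirror images lift to isomorphisms of degree zero. A circle labeled $a$ is removed with multiplicity ${N\brack a}$. Merges and splits are associative. A digon $(a,b)$ on an edge $a+b$ is removed with multiplicity ${a+b\brack a}$, and a digon $(b,a+b)$ on an edge $a$ with multiplicity ${N-a\brack b}$. The square relation, stated as Lemma 3.3(b) below, holds for two upward strands.*

**Theorem 3.2** ([ETW, Theorems 3.5 and 4.5; §1.6 for integral coefficients]). *A colored tangle diagram $T$ has a bounded complex $[\![T]\!]$ over $\mathbf{Foam}$. A movie of a tangle cobordism $S$ induces a chain map of degree $-\sum_a e_a\chi(S_a)$. Both assignments respect planar gluing. Cobordisms that are isotopic relative to the boundary induce homotopic maps.*

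We normalize the Reshetikhin–Turaev operator of a tangle by $\mathrm{RT}(T)=\sum_i(-1)^i\,\mathrm{RT}([\![T]\!]^i)$, where a shift $\{1\}$ counts as $q$.

### 3.2 Ladders

Fix an even number $n$ of vertical lines, called *uprights*, oriented alternately up and down. An upward upright labeled $a$ has *weight* $a$, and a downward one has weight $N-a$. A labeling is thus a vector $\mu\in\{0,\dots,N\}^n$.

Let $F_i^{(k)}$ be the web with one rung, labeled $k$ and directed from upright $i$ to upright $i+1$. It changes $\mu$ to $\mu-k\alpha_i$, where $\alpha_i$ is the $i$-th simple root of $\mathfrak{gl}_n$. Let $E_i^{(k)}$ be the rung in the opposite direction. We omit the superscript when $k=1$, and a web with a label out of range is zero. A *ladder* is a composite of rungs.

**Lemma 3.3.** *The following hold in $\mathbf{Foam}$.*

(a) *$E_iF_j\cong F_jE_i$ for $i\ne j$.*

(b) *With $h=\mu_i-\mu_{i+1}$, we have $E_iF_i1_\mu\cong F_iE_i1_\mu\oplus[h]1_\mu$ if $h\ge0$, and $F_iE_i1_\mu\cong E_iF_i1_\mu\oplus[-h]1_\mu$ if $h\le0$.*

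(c) *$F_i^k\cong[k]!\,F_i^{(k)}$ and $E_i^k\cong[k]!\,E_i^{(k)}$.*

(d) *$\mathrm{End}(F_i^{(k)}1_\mu)$ vanishes in negative degrees and is spanned by the identity in degree zero.*

*Proof.* Part (a) is an isotopy if $|i-j|>1$. Otherwise both rungs enter, or both leave, their common upright, and (a) is associativity.

Consider (b)–(d) first for two upward strands, where they are well known [QR1]. Part (b) is the square relation, and (c) follows from associativity and digon removal. For (d), let the strands have labels $a,b$ at the bottom. The closure of $E^{(k)}F^{(k)}$ evaluates to
$${N\brack k}{N-k\brack a-k}{N-k\brack b}.$$
Its lowest term is $q^{-d}$, where $d=\frac12(e_a+e_b+e_{a-k}+e_{b+k})$. So the graded rank in Theorem 3.1(1) lies in $1+q\mathbb N[q]$. Each further vertical strand contributes a factor of the same form.

Now take an upward upright with a downward one, labeled $b$, on its right. Let
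$$X\colon (b{\downarrow})\to\big((N-b){\uparrow},\,N{\downarrow}\big)$$
be the web with one vertex. We claim that $X$ is an equivalence.

Digon removal gives $\overline XX\cong1$. The graded ranks of $\mathrm{End}(X)$ and of the endomorphisms of any identity web lie in $1+q\mathbb N[q]$. Duality identifies $\mathrm{Hom}(1,\overline XX)$ and $\mathrm{Hom}(\overline XX,1)$ with $\mathrm{End}(X)$. Under these identifications, the unit $1\to\overline XX$ and the counit $\overline XX\to1$ correspond to $\mathrm{id}_X$. Hence they generate the parts of lowest degree, and so they are isomorphisms of degree zero.

Put $\Pi=X\overline X$, and let $u\colon1\to\Pi$ and $v\colon\Pi\to1$ be the other unit and counit. The triangle identities show that they have degree zero and that $u1_X$, $v1_X$ and $1_{\overline X}v$ are invertible. Thus, with $w=u\circ v$, both $w1_\Pi$ and $1_\Pi v$ are invertible. The interchange law
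$$w\circ(1_\Pi v)=(1_\Pi v)\circ(w1_\Pi)$$
shows that $w$ is invertible. Therefore $v\circ w^{-1}\circ u$ is a nonzero idempotent in the degree zero part $\mathbb Z$ of $\mathrm{End}(1)$. It is the identity, so $\Pi\cong1$, and the claim follows.

By associativity, $X$ intertwines a rung leaving the downward upright to the left with a rung leaving the upward strand $N-b$. Taking duals and using $\overline X\cong X^{-1}$ gives the same for an entering rung. Conjugation by $X$ therefore reduces (b)–(d) to the case of two upward strands with the same weights. If the downward upright is on the left, use the mirror image of $X$. ∎

Call a ladder *ordered* if it has the form $F_{i_1}\cdots F_{i_r}E_{j_1}\cdots E_{j_s}$.

**Corollary 3.4.** *Every ladder $X$ satisfies $X\prec\mathcal Y$, where $\mathcal Y$ consists of the ordered ladders with the same source and target that use only indices occurring in $X$. In the split Grothendieck group tensored with $\mathbb Q(q)$, the class of $X$ is a linear combination of the classes of these ladders.*

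*Proof.* By (c) we may assume that all rungs are labeled $1$. Now apply (a) and (b), using induction on the length and on the number of pairs in which an $E$ stands to the left of an $F$. ∎

**Lemma 3.5.** *Finitely many webs $\mathbf a\to\mathbf b$ are always isotopic to ladders $\mu\to\mu'$ on a common set of uprights. If $\mathbf a=\mathbf b$, one can take $\mu=\mu'$.*

*Proof.* Take closely spaced uprights and move each endpoint to an upright of the matching orientation. Rotate each vertex until it is the junction of an upright and a rung. Approximate each edge by a staircase whose vertical segments follow uprights of the correct orientation. A horizontal segment passes an unused upright by taking a short step along it. Finally, perturb the rungs to distinct heights. ∎

## 4 Quantization of annular $\mathfrak{gl}_N$ homology

We begin with the structure of $\mathcal Foam_q(\mathbb A)$, which yields the functor $\mathcal F$. We then apply it to link diagrams and movies, and compute an example.

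### 4.1 The deformed category of annular foams

**Lemma 4.1.** *Every object of $\mathcal Foam_q(\mathbb A)$ is a retract of a finite sum of shifts of objects $\widehat1_{\mathbf a}$.*

*Proof.* By Lemma 3.5 it suffices to treat the closure of a ladder $\mu\to\mu$. There are finitely many weights, and we use downward induction on $\mu$ in the dominance order.

By Corollary 3.4 we may assume that the ladder is $YX$, where $X$ is a product of $E$'s and $Y$ is a product of $F$'s. If $X$ is empty, then so is $Y$. Otherwise $\theta_X$ identifies $\widehat{YX}$ with $\widehat{XY}$, which is the closure of a ladder at a strictly higher weight. ∎

**Proposition 4.2.** *The module $\mathrm{Tr}(\mathbf a,\mathbf b)$ vanishes in negative degrees. In degree zero it is spanned over $R$ by the classes $[W]$ of webs.*

*Proof.* Call a class *good* if it is an $R$-linear combination of classes of positive degree and classes $[W]$. Composites of good classes are good. We must show that $[W,f]$ is good for every web $W$ and every $f\in\mathrm{End}(W)$.

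*Reduction to a highest weight.* Bending the bottom endpoints to the top is an equivalence of graded categories that is bijective on isotopy classes of webs. So we may assume that $\mathbf a$ is empty. Then $W$ is a ladder starting at $\omega=(0,N,\dots,0,N)$.

Let $\nu=(N,\dots,N,0,\dots,0)$ be the dominant rearrangement of $\omega$. Choose a ladder $G\colon\nu\to\omega$ made of rungs labeled $N$. The closed web $G\overline G$ consists of circles labeled $N$, so it is isomorphic to the empty web. Hence
$$[W,f]=[WG,f1_G]\circ[\overline G].\tag{4.1}$$
It remains to prove that $[X,f]$ is good for every ladder $X\colon\nu\to\mu$. We use downward induction on $\mu$.

Since $E_j1_\nu=0$ for all $j$, Corollary 3.4 and Lemma 2.1 reduce the claim to products of $F$'s. If $\mu=\nu$ we are done, because $\mathrm{End}(1_\nu)=\mathbb Z$. For $\mu\neq\nu$, it suffices to treat $X=F_i^{(k)}Y$, where $k\ge1$ and $Y$ is any ladder. For fixed $\mu$ and $i$ we use downward induction on $k$, starting from $F_i^{(k)}=0$ for $k>N$.

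*The inductive step.* Abbreviate $F=F_i^{(k)}$ and $E=E_i^{(k)}$, and let $\mathrm{ev}\colon FE\to1$ be the counit. By duality, any $f\in\mathrm{End}(FY)$ can be written as
$$f=(\mathrm{ev}\,1_{FY})\circ(1_Ff'),\qquad f'\colon Y\to EFY .$$
By Corollary 3.4 we have $\mathrm{id}_{EF}=\sum_l u_l\circ v_l$, with homogeneous maps
$$EF\xrightarrow{\ v_l\ }F_i^{j_l}E_i^{j_l}\xrightarrow{\ u_l\ }EF .$$
Put $g_l=(v_l1_Y)\circ f'$ and $p_l=(\mathrm{ev}\,1_F)\circ(1_Fu_l)$. Then
$$f=\sum_l\,(p_l1_Y)\circ(1_Fg_l).$$

If $j_l>0$, the $l$-th term factors through $FF_i^{j_l}E_i^{j_l}Y$. By Lemma 3.3(c), this is a retract of a sum of shifts of $F_i^{(k+j_l)}E_i^{j_l}Y$. The class of the term is good by Lemma 2.1 and the induction on $k$.

If $j_l=0$, then $p_l\in\mathrm{End}(F)$ and $g_l\in\mathrm{End}(Y)$, and the class of the term is $[F,p_l]\circ[Y,g_l]$. The first factor is good by Lemma 3.3(d). The second is good by the induction on $\mu$, since $Y$ ends at $\mu+k\alpha_i$. ∎

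**Proof of Theorem A.** *Existence and uniqueness.* On $\mathrm{Tr}(\mathbf a,\mathbf b)$ the functor must kill positive degrees and send $[W]$ to $\mathrm{RT}(W)$. By Proposition 4.2 this determines it. We check that the rule is well defined.

For a web $P\colon\mathbf a\to\mathbf b$ and an endomorphism $f$ of degree zero, put
$$t_P([X,f])=\sum_jq^j\operatorname{tr}\big(f_*\mid\mathrm{Hom}^j(P,X)\big).\tag{4.2}$$
Let $t_P$ vanish in the other degrees. Cyclicity of the ordinary trace shows that $t_P$ respects (2.1).

Suppose that $\sum c_W[W]=0$. Applying $t_P$ and Theorem 3.1(1) gives
$$\operatorname{qtr}\Big(\mathrm{RT}(\overline P)\sum c_W\mathrm{RT}(W)\Big)=0\quad\text{for all }P .$$
Over $\mathbb Q(q)$ the maps $\mathrm{RT}(\overline P)$ span all intertwiners. The quantum trace pairing is nondegenerate, since the modules are semisimple and simple modules have nonzero quantum dimension. Therefore $\sum c_W\mathrm{RT}(W)=0$.

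The rule respects composition, because there are no negative degrees and $[W']\circ[W]=[W'W]$. The category $g\mathcal Rep$ has sums, shifts and images of idempotents. By Lemma 4.1, the rule therefore extends to $\mathcal Foam_q(\mathbb A)$, uniquely up to isomorphism.

*The kernel.* Torsion is killed because the target is torsion-free. For the converse, Lemma 4.1 allows us to work in $\mathrm{Tr}(\mathbf a,\mathbf b)$. Classes of positive degree are torsion by (2.3). By bending, Lemma 3.5 and (4.1), it remains to prove that $\mathcal F$ is injective on
$$M\subset\bigoplus_\mu\mathrm{Tr}(\nu,\mu)\otimes_R\mathbb Q(q),$$
the span of the classes of ladders on a fixed set of uprights.

By Corollary 3.4, $M$ is finite-dimensional and is spanned by products of $F$'s applied to $[1_\nu]$. By Lemma 3.3, the operators $E_i,F_i$ satisfy the relations of $U_q(\mathfrak{sl}_n)$, except possibly the Serre relations. Those hold automatically on a finite-dimensional module. Indeed, for the adjoint action of the $i$-th copy of $U_q(\mathfrak{sl}_2)$ on $\mathrm{End}(M)$, a Serre expression gives a highest weight vector of negative weight or a lowest weight vector of positive weight.

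Thus $M$ is a finite-dimensional highest weight module, and so it is simple. The kernel of $\mathcal F$ on $M$ is a submodule that does not contain $[1_\nu]$. Hence it is zero.

*The equivalence.* Over $\mathbb Q(q)$ the functor is now faithful, and it is full because $\mathrm{RT}$ is. Every simple module of type 1 is a summand of some $V_{\mathbf a}$. ∎

**Remark 4.3.** For $N=2$, erasing the edges and facets labeled $2$, with suitable signs, carries foams to Bar-Natan cobordisms and $[\![T]\!]$ to the Khovanov bracket [BHPW]. The TQFT of [BPW] sends a rotated flat tangle to its Temperley–Lieb intertwiner [BPW, Theorem 6.3]. The uniqueness argument above therefore identifies it with the restriction of $\mathcal F$ to $U_q(\mathfrak{sl}_2)$. So the two link homologies agree, up to conventions for gradings and mirror images.

### 4.2 The link homology

Call $s\in\mathbb R$ *regular* for a link $L$ if the *seam* $\{\varphi=s\}$ is transverse to the diagram and misses the crossings. Cutting along the seam gives a tangle diagram $L[s,s+1]$. Let $[\![L]\!]_s$ be the closure of its complex, which is a complex over $\mathcal Foam_q(\mathbb A)$.

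For regular $s<s'<s+1$, put $X=[\![L[s,s']]\!]$ and
$$\Theta_{s,s'}=\Theta_X\colon[\![L]\!]_s\to[\![L]\!]_{s'} .$$
By (2.2), these maps generate a transitive system of isomorphisms indexed by all regular $s\in\mathbb R$. We identify the complexes along this system and define
$$C_N(L)=\mathcal F([\![L]\!]_s).$$
It matters that $s$ is a real number, because $\Theta_{s,s+1}$ need not be the identity.

An *event* of a movie is a Reidemeister or Morse move. Call $s$ *regular* for a cobordism $S$ if it is regular for both ends, no event takes place on the seam, and the seam is transverse to the slices and misses their crossings except at finitely many times. At each such time we require that no event occurs, and that a single crossing or turning point passes through the seam with nonzero speed. We call these moments *passages*.

Regularity is an open condition on $(s,S)$. By transversality, regular angles are dense for a cobordism in general position, and also for every member of a generic isotopy.

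For regular $s$, define $Z_s(S)\colon[\![L]\!]_s\to[\![L']\!]_s$ as the composite of the following maps.

- Between passages, $S$ cut along the seam is a tangle cobordism, and we take the closure of the map from Theorem 3.2. The endpoints keep their order on the seam, so their motion can be straightened out.
- If a crossing or turning point passes in the direction of decreasing $\varphi$, the cut diagram changes from $YD$ to $DY$, where $D$ is an elementary tangle. We take $\Theta_{[\![D]\!]}$. For a passage in the other direction we take the inverse.

Let $\varphi_s(p)\in(s,s+1)$ be the representative of $\varphi(p)$, and put
$$\operatorname{mom}_s(S)=\sum_pe(p)\,\varphi_s(p)\in\mathbb R .$$

**Lemma 4.4.** *If $s$ and $s'$ are regular for $S$, then*
$$\Theta_{s,s'}\circ Z_s(S)\simeq q^{\operatorname{mom}_s(S)-\operatorname{mom}_{s'}(S)}\,Z_{s'}(S)\circ\Theta_{s,s'} .$$

*Proof.* We may assume that $s<s'<s+1$. Both sides are multiplicative when the movie is cut into time intervals, so it suffices to treat two cases.

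Suppose first that there is no passage through either seam. Then the movie consists of a tangle cobordism over $[s,s']$ and another over $[s',s+1]$, inducing chain maps $\tau$ and $\sigma$. We have $Z_s=\widehat{\sigma\tau}$ and $Z_{s'}=\widehat{\tau\sigma}$. Moreover,
$$|\tau|=-\sum_{s<\varphi_s(p)<s'}e(p)=\operatorname{mom}_s(S)-\operatorname{mom}_{s'}(S).$$
The claim is then the second identity in (2.2).

Near a passage there are no critical points, so the exponent is zero. If $D$ leaves the strip $[s,s']$ through the seam $s$, the tangle in the strip changes from $XD$ to $X$. The claim reads $\Theta_X\circ\Theta_D=\Theta_{XD}$, which is the first identity in (2.2). If $D$ enters through the seam $s'$, it reads $\Theta_{DX}=\Theta_D\circ\Theta_X$. The remaining passages are inverse to these two. Simultaneous passages through both seams are handled by applying these identities in turn. ∎

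**Proof of Theorem B.** For a lifted cobordism, $m-\operatorname{mom}_s(S)$ is an integer. Define
$$C_N(S,m)=q^{\,m-\operatorname{mom}_s(S)}\,\mathcal F(Z_s(S)).\tag{4.3}$$
By Lemma 4.4, its homotopy class does not depend on $s$. All maps and homotopies are $U_q(\mathfrak{gl}_N)$-linear, since they are values of $\mathcal F$. Property (2) follows by choosing an angle that is regular for both cobordisms.

For (1), let $(S_u,m_u)$, $u\in[0,1]$, be a generic isotopy. All but finitely many $S_u$ are in general position. Fix any $u_0$, possibly an exceptional value, and choose $s$ regular for $S_{u_0}$. For $u$ near $u_0$, the angle $s$ stays regular and the passages persist.

Between the passages we obtain families of tangle cobordisms whose boundary diagrams change only by planar isotopy. The maps of these planar isotopies have degree zero, so they commute with the maps $\Theta$ by (2.2). After straightening them out, we have isotopies relative to the boundary. By Theorem 3.2, the homotopy class of $Z_s(S_u)$ is the same for all nonexceptional $u$ near $u_0$, on both sides of it.

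No critical point meets the seam for such $u$. Hence $m_u-\operatorname{mom}_s(S_u)$ is continuous and integer-valued, and so it is constant. Thus (4.3) is locally constant in $u$ up to homotopy, and (1) follows by compactness.

For (3), it suffices to prove
$$\sum_jq^j\operatorname{rk}_R\mathcal F(\widehat W)^j_\lambda=\operatorname{tr}\big(\mathrm{RT}(W)\mid(V_{\mathbf a})_\lambda\big)$$
for webs $W\colon\mathbf a\to\mathbf a$. Both sides are $R$-linear on the split Grothendieck group, take equal values on $YX$ and $XY$, and agree on identity webs. So the induction of Lemma 4.1 applies, using the second assertion of Corollary 3.4.

Finally, an isotopy of links followed by its reverse can be deformed to the constant isotopy without creating critical points. By (1) and (2), its trace with $m=0$ induces a homotopy equivalence. Homotopy equivalences survive tensoring with $\Bbbk$. ∎

### 4.3 Homology of $(2,n)$ torus links

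Let $B=YX$, where $X$ merges two strands labeled $1$ and $Y$ splits them again. Let $x_1,x_2$ be the dots on the incoming strands and $x_1',x_2'$ those on the outgoing ones. For one of the two chiralities, the two-strand braid with $n$ crossings has the familiar reduced complex
$$B\{2n-1\}\to\cdots\xrightarrow{\,x_1-x_2'\,}B\{3\}\xrightarrow{\,x_1-x_1'\,}B\{1\}\to1,$$
up to an overall shift, in which the two labeled maps alternate.

The isomorphism $\theta_X$ and digon removal give $\mathcal F(\widehat B)\cong V_2\{-1\}\oplus V_2\{1\}$. Let $\xi$ map the first summand identically onto the second and kill the second. Symmetric polynomials of positive degree in the two dots on the digon act by zero under $\mathcal F$. So these dots act by $\xi$ and $-\xi$.

By (2.2), the dot $x_1$ acquires a factor $q^2$ on passing through $\theta_X$. The two labeled maps thus become $(q^2-1)\xi$ and $(q^2+1)\xi$. For $1\le k\le n-1$, the part of the complex in quantum degree $2k$ is therefore
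$$V_2\xrightarrow{\ q^2+(-1)^k\ }V_2 .$$
Over a field it is acyclic unless $q^2=(-1)^{k+1}$. The dependence on $q$ found in [BPW, §6.4] is thus present for every $N$.

## 5 Applications and sharpness

We now examine when a lift can be chosen canonically, and then evaluate closed surfaces. For a cobordism $S$ of one color, write $\kappa(S)=\sum_p(-1)^{\operatorname{ind}p}\,p$ for its 0-chain of critical points. Extending $\varphi$ additively to 0-chains, we have
$$\operatorname{mom}(S)=\sum_ae_a\,\varphi(\kappa(S_a)).$$

### 5.1 Concordances

The next argument uses Turaev's correspondence between nonsingular vector fields and Euler structures [Tu].

**Proposition 5.1.** *Concordances have canonical lifts, compatible with isotopy and composition. Hence $C_N$ is a functor on ordinary isotopy classes of concordances, for every $q$.*

*Proof.* Identify the concordance $S$ with $L\times I$, preserving time near the boundary. Let $v$ be the vector field along $I$. Its homotopy class among nonsingular fields, relative to the boundary, does not depend on the identification, since Dehn twists of an annulus preserve it.

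Choose a generic homotopy, relative to the boundary, from the gradient of the time function to $v$. Its zeros on $S_a$ trace a 1-chain $c_a$ with $\partial c_a=\kappa(S_a)$. The space of vector fields is convex, so another homotopy changes $c_a$ by a boundary. Therefore
$$m=\sum_ae_a\int_{c_a}d\varphi$$
is a well-defined lift of the moment. It is continuous in $S$ and additive under composition. ∎

### 5.2 Forgetting the lift

**Proof of Theorem C.** *Necessity.* Let $U$ be a small unknot of color $a$, with birth $\iota$ and death $\epsilon$. Its homology is $H^*(\mathrm{Gr}(a,N))\otimes\Bbbk$. Up to units, $\iota$ induces the unit of this algebra, which is split injective, and $\epsilon$ induces its trace, which is surjective.

Let $\rho$ carry $U$ once around the annulus in the positive direction, and write $\rho_*=C_N(\rho,0)$. The cobordism $\rho\circ\iota$ is isotopic to $\iota$. In this isotopy the minimum travels once around the annulus in the positive direction, so a lift increases by $e_a$. Likewise $\epsilon\circ\rho$ is isotopic to $\epsilon$, but now the maximum travels in the negative direction. Theorem B gives
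$$\rho_*\circ\iota_*=q^{e_a}\iota_*,\qquad\epsilon_*\circ\rho_*=q^{-e_a}\epsilon_* .$$
If a functor on ordinary cobordisms sends $\rho$ to $c\,\rho_*$, then $cq^{e_a}=1=cq^{-e_a}$. Hence $q^{2e_a}=1$.

*Sufficiency.* For cobordisms of one color, we construct $n(S)\in\mathbb R/2\mathbb Z$ that reduces to $\varphi(\kappa(S))$ modulo $\mathbb Z$, is additive under composition, and is continuous under isotopy. Given this, $m=\sum_ae_a\,n(S_a)$ is a lift defined up to integer combinations of the numbers $2e_a$. By hypothesis these do not change $C_N(S,m)$ over $\Bbbk$, and Theorem B yields the functor.

The construction is a local form of Whitney's parity relation between crossings and rotation number. For a link $L$, let $\delta(L)$ be the 0-chain in $\mathbb A$ consisting of the crossings, with their signs, and the points where the oriented tangent is radial and outward, signed by the direction of turning. Choose a real lift $d(L)$ of $\varphi(\delta(L))$ for each $L$.

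In a movie $S\colon L\to L'$, these points sweep out an integral 1-chain $c$, since the pairs created by planar isotopies and second Reidemeister moves have opposite signs. We have
$$\partial c=\delta(L')-\delta(L)+y,$$
where $y$ is supported at the Morse moves and first Reidemeister moves.

A Morse move changes the rotation number by $\pm1$ and fixes the writhe, so its coefficient in $y$ is odd. A first Reidemeister move changes both by $\pm1$, so its coefficient is even. Thus, after projection to $\mathbb A$, we have $\kappa(S)=y+2z$ for a unique integral 0-chain $z$. Put
$$n(S)=\int_cd\varphi-d(L')+d(L)+2\varphi(z)\in\mathbb R/2\mathbb Z .$$
The last term makes sense because doubling maps $\mathbb R/\mathbb Z$ to $\mathbb R/2\mathbb Z$. Modulo $\mathbb Z$, the right side equals $\varphi(y+2z)=\varphi(\kappa(S))$. Additivity is clear.

Continuity needs checking only at a movie move, which takes place in an arbitrarily small ball. The total coefficients of $y$ and $\kappa$ in that ball are determined by $S$ near its boundary. Hence the total coefficient of $z$ there is the same before and after the move, and $\varphi(z)$ does not jump. The integral over the part of $c$ inside the ball tends to zero with the radius, so the first term does not jump either. ∎

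### 5.3 Rotated tangles and closed surfaces

**Proof of Theorem D.** Let $\Sigma\colon T\to T$ be any cobordism of colored tangles, and let $\overline T$ be the dual tangle. By [BPW, Theorem A] and the triangle identity for tangles, its annular closure is isotopic to the following movie. Create $\overline TT$ by the coevaluation cobordism, apply $\Sigma$ to $T$, slide $T$ through the seam, and remove $T\overline T$ by the evaluation cobordism. For this movie choose $m=\operatorname{mom}_s$.

Put $X=[\![T]\!]$ and $Y=[\![\overline T]\!]$. The first two steps give a chain map $u\colon1\to YX$, the third gives $\Theta_X$, and the last gives $v\colon XY\to1$. On $\widehat{Y^{-i}X^i}$ the map $\Theta_X$ carries the sign $(-1)^i$. The composite is therefore
$$\sum_i(-1)^i[X^i,f^i],\qquad f=(v1_X)\circ(1_Xu).$$

By Theorem 3.2, $f$ is homotopic to the map induced by $\Sigma$. The alternating sum is invariant under homotopy by (2.1), because the differential has degree zero. If $\Sigma$ is the identity, applying $\mathcal F$ gives $\sum_i(-1)^i\,\mathrm{RT}(X^i)=\mathrm{RT}(T)$.

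Now let $T=L$ be a link. On $\mathrm{Tr}(\varnothing,\varnothing)$, the functor $\mathcal F$ coincides with the functional $t_\varnothing$ of (4.2), by Proposition 4.2 and Theorem 3.1(1). The value of the closure is thus
$$\sum_{i,j}(-1)^iq^j\operatorname{tr}\big(f_*\mid\mathrm{Hom}^j(\varnothing,X^i)\big),$$
where the trace of a map of nonzero degree is zero. By the Hopf trace formula, this is the graded Lefschetz number of $\Sigma$ on rational homology. ∎

## References

[Ak] R. Akhmechet, *Anchored $\mathfrak{gl}_N$ foams and annular Khovanov–Rozansky homology*, arXiv:2305.08944.

[APS] M. Asaeda, J. Przytycki, A. Sikora, *Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces*, Algebr. Geom. Topol. 4 (2004).

[BHLW] A. Beliakova, K. Habiro, A. Lauda, B. Webster, *Current algebras and categorified quantum groups*, J. London Math. Soc. 95 (2017).

[BHPW] A. Beliakova, M. Hogancamp, K. Putyra, S. Wehrli, *On the functoriality of $\mathfrak{sl}(2)$ tangle homology*, arXiv:1903.12194.

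[BPRW] A. Beliakova, K. Putyra, L.-H. Robert, E. Wagner, *A proof of Dunfield–Gukov–Rasmussen conjecture*, arXiv:2210.00878.

[BPW] A. Beliakova, K. Putyra, S. Wehrli, *Quantum link homology via trace functor I*, Invent. Math. 215 (2019), arXiv:1605.03523.

[CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).

[CS] J. S. Carter, M. Saito, *Knotted surfaces and their diagrams*, Amer. Math. Soc., 1998.

[ETW] M. Ehrig, D. Tubbenhauer, P. Wedrich, *Functoriality of colored link homologies*, Proc. London Math. Soc. 117 (2018), arXiv:1703.06691.

[GLW] J. E. Grigsby, A. Licata, S. Wehrli, *Annular Khovanov homology and knotted Schur–Weyl representations*, Compos. Math. 154 (2018).

[HS] J. Hu, L. Shi, *Piecewise dominant sequences and the cocenter of the cyclotomic quiver Hecke algebras*, arXiv:2206.05953; *On the maximal and minimal degree components of the cocenter of the cyclotomic KLR algebras*, arXiv:2401.02299.

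[MOY] H. Murakami, T. Ohtsuki, S. Yamada, *Homfly polynomial via an invariant of colored plane graphs*, Enseign. Math. 44 (1998).

[QR1] H. Queffelec, D. Rose, *The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov–Rozansky homology via categorical skew Howe duality*, Adv. Math. 302 (2016), arXiv:1405.5920.

[QR2] H. Queffelec, D. Rose, *Sutured annular Khovanov–Rozansky homology*, Trans. Amer. Math. Soc. 370 (2018), arXiv:1506.08188.

[QS] H. Queffelec, A. Sartori, *Mixed quantum skew Howe duality and link invariants of type A*, J. Pure Appl. Algebra 223 (2019).

[RW] L.-H. Robert, E. Wagner, *A closed formula for the evaluation of foams*, Quantum Topol. 11 (2020), arXiv:1702.04140.

[SVV] P. Shan, M. Varagnolo, E. Vasserot, *On the center of quiver Hecke algebras*, Duke Math. J. 166 (2017), arXiv:1411.4392.

[Tu] V. Turaev, *Euler structures, nonsingular vector fields, and torsions of Reidemeister type*, Math. USSR-Izv. 34 (1990).
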